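\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{claim}{Claim}

\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Regular automorphisms of order four in periodic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Automorphisms of order four are studied without any assumption of local or residual finiteness. It is proved that every group admitting a splitting automorphism of order four has a locally nilpotent derived subgroup, a statement which contains Sanov's theorem on groups of exponent four. It follows that every periodic group admitting a fixed-point-free automorphism of order four is locally finite, and in fact center-by-metabelian. This solves Problem 12.100 of the Kourovka Notebook.
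\end{abstract}

\maketitle

\section{Introduction}

An automorphism of order two with few fixed points forces a periodic group to be locally finite. If the automorphism is \emph{regular}, that is, if it fixes only the identity, then the group is abelian. If it has finitely many fixed points, then the group is locally finite by a theorem of Shunkov \cite{Shunkov}, and Hartley and Meixner \cite{HarMei} found in it a subgroup of bounded index which is nilpotent of class at most two. Hempel and Palac\'in \cite{HemPal} gave a model-theoretic proof of the latter theorem and carried it over to pseudo-periodic groups. Once local finiteness is granted, much is known about automorphisms of every order; see the survey \cite{Shum} and the recent paper \cite{Khu}. Local finiteness itself, however, fails as soon as the order of the automorphism has an odd prime divisor, even in the regular case \cite{DerOls,Soz}.

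The first order to which these counterexamples do not apply is four. Finite groups with a regular automorphism of order four were described in 1961 by Gorenstein and Herstein \cite{GorHer} and by Kov\'acs \cite{Kov}. Shumyatsky asked whether every periodic group with such an automorphism is locally finite \cite[Problem 12.100]{Kou}. This is so for residually finite groups by a theorem of Shalev \cite{Shalev}, and Sozutov \cite{Soz} proved it under other additional hypotheses. In Theorem \ref{ThmRegular} we answer the question affirmatively.

The answer comes from a theorem which assumes no finiteness at all, not even periodicity. An automorphism $\varphi$ of a group $G$ is \emph{splitting of order four} if $\varphi^4=1$ and
$$
g\,\varphi(g)\,\varphi^2(g)\,\varphi^3(g)=1\qquad\text{for all } g\in G.
$$
The order of $\varphi$ is allowed to be a proper divisor of four, and for $\varphi=1$ the condition says that $G$ has exponent dividing four. We prove in Theorem \ref{ThmSplit} that the derived subgroup of any group with such an automorphism is locally nilpotent, and that it is nilpotent of class at most three if the group has no involutions. Periodic groups of this kind are therefore locally finite, which for $\varphi=1$ is Sanov's solution \cite{Sanov} of the Burnside problem for exponent four. Finite groups with a splitting automorphism of order four were shown to be solvable by Jabara \cite{Jab}. Recent work on splitting automorphisms of other orders concerns residually finite groups \cite{DEF} and finite $p$-groups \cite{Yang}.

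As in Sanov's proof, we adjoin one involution at a time to a subgroup that is already understood, and we use the relation of length four to rewrite words. Sanov's counting argument is not available, because the relation holds only on half of the group. What survives is a factorization of the new group into two conjugate subgroups; factorizations also appear in Sozutov's analysis \cite{Soz} of a possible counterexample. We let each factor act on words in the generators of the other, as one does for lattices in products of trees \cite{BurMoz,GlaMoz}. These actions are built up from affine maps, like the automata which generate lamplighter groups \cite{GriZuk}, and so their images are solvable. Their kernels commute and are interchanged by the automorphism, which forces them to be nilpotent. This argument occupies Section 3. Section 2 treats the solvable case, and Sections 4 and 5 contain the main theorems.

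Neither the Classification of Finite Simple Groups nor the solution of the restricted Burnside problem is used. Standard facts on solvable and nilpotent groups are taken from \cite{Rob}. Groups act on the left, and we write ${}^gx=gxg^{-1}$.

\section{Solvable quartic groups}

It is convenient to regard the automorphism as an element of a larger group.

\begin{defn}
A \emph{quartic group} is a group $\Gamma$ with a distinguished subgroup $\Gamma_0$ of index two such that $h^4=1$ for every $h\in\Gamma\setminus\Gamma_0$. The elements of $\Gamma_0$ are called \emph{even} and the others \emph{odd}.
\end{defn}

A subgroup containing an odd element is again quartic, and so is a quotient by a normal subgroup consisting of even elements. If $g$ is even and $h$ is odd, then expanding $(gh)^4=1$ gives
\begin{equation}\label{EqSplit}
g\cdot{}^hg\cdot{}^{h^2}g\cdot{}^{h^3}g=1.
\end{equation}
In particular, if $V\le U\le\Gamma_0$ are normal subgroups of $\Gamma$ and $U/V$ is abelian, then in additive notation
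\begin{equation}\label{EqPoly}
1+h+h^2+h^3=0\quad\text{on } U/V,\text{ for every odd } h.
\end{equation}

We need the Fong--Swan theorem \cite[Theorem 10.1]{Nav} and a theorem of Robinson \cite[15.5.3]{Rob}.

\begin{fact}\label{FactFS}
Let $H$ be a finite solvable group and $\ell$ a prime. Every irreducible $\ell$-Brauer character of $H$ is the restriction of an irreducible complex character to the $\ell$-regular elements.
\end{fact}

\begin{fact}\label{FactRob}
A finitely generated solvable group is nilpotent if all its finite quotients are nilpotent.
\end{fact}

The next lemma belongs to the finite theory, for which see \cite{GorHer,Jab}. We include a proof of the precise form required.

\begin{lemma}\label{LemChief}
Let $H$ be a finite solvable quartic group and $A$ a chief factor of $H$ below $H_0$. Then the squares of all odd elements induce the same automorphism of $A$.
\end{lemma}
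\begin{proof}
Let $\ell$ be the prime dividing $|A|$, and let $k$ be the algebraic closure of $\mathbb F_\ell$.

Suppose first that $\ell$ is odd. The module $A\otimes k$ is a direct sum of Galois conjugates of an irreducible module $V$. So it is enough to show that all odd squares act on $V$ as $1$, or all as $-1$. Let $\chi$ be an irreducible complex character lifting the Brauer character of $V$, as in Fact \ref{FactFS}. If $\chi$ is one of the two linear characters of $H/H_0$, then all odd squares act as $1$. Otherwise the orthogonality relations give $\sum_{h\text{ odd}}\chi(h)=0$. By \eqref{EqPoly}, the eigenvalues of an odd element $h$ on $V$ are among $-1$ and the two primitive fourth roots of unity. Hence the real part of $\chi(h)$ is minus the multiplicity of the eigenvalue $-1$. All these multiplicities must vanish, and so every odd square acts as $-1$.

Now let $\ell=2$. We show that odd squares act trivially. The group $\bar H=H/C_H(A)$ has no non-trivial normal $2$-subgroup. Thus its Fitting subgroup $F$ has odd order, and $F$ contains its centralizer because $\bar H$ is solvable. Let $h\in\bar H$ be the image of an odd element and suppose that $h^2\ne1$. Then $h^2$ is an involution which does not centralize $F$, so it inverts some non-trivial $x\in F$. Being a square, $x$ is the image of an even element, and \eqref{EqSplit} says that $x$ commutes with ${}^hx$. Hence $Q=\langle x,{}^hx\rangle$ is an abelian group of odd order, normalized by $h$ and inverted by $h^2$. Choose an eigenvector $v$ of $Q$ in $A\otimes k$ whose character $\lambda$ is non-trivial. Since $\lambda\ne\lambda^{-1}$, the orbit of $\lambda$ under $\langle h\rangle$ has length four. Therefore $v,hv,h^2v,h^3v$ are linearly independent, contrary to \eqref{EqPoly}.
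\end{proof}

Call a quartic group $H$ \emph{basic} if it is generated by one odd element $a$ and finitely many even elements of order at most two. In that case $H_0$ is generated by $a^2$ and the conjugates of the even generators under $\langle a\rangle$, all of which have order at most two. Consequently $H/H'$ is finite, and
\begin{equation}\label{EqSquares}
g^2\in H'\ \text{ for even } g,\qquad h^2\in a^2H'\ \text{ for odd } h.
\end{equation}

\begin{prop}\label{PropSolv}
A solvable basic group has a nilpotent derived subgroup.
\end{prop}
\begin{proof}
Let $H$ be such a group. Its derived subgroup has finite index, so it is finitely generated and each of its subgroups of finite index contains a normal subgroup of $H$ of finite index. By Fact \ref{FactRob} we may therefore assume that $H$ is finite.

Let $A$ be a chief factor of $H$ below $H'$ and let $g$ be even. By Lemma \ref{LemChief}, the elements $(ga)^2=g\cdot{}^ag\cdot a^2$ and $a^2$ act on $A$ in the same way. So the image of $H_0$ in $\mathrm{Aut}(A)$ is inverted by $a$, and hence is abelian. As this image is generated by elements of order at most two, it is in fact centralized by $a$. Thus $H$ induces an abelian group on $A$. We have shown that $H'$ centralizes every chief factor below it, and so it is nilpotent.
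\end{proof}

\begin{lemma}\label{LemSeries}
Let $H$ be a basic group with odd generator $a$, and suppose that $H'$ is nilpotent. Then there is a series $H'=U_0\ge U_1\ge\dots\ge U_c=1$ of normal subgroups of $H$ such that on each factor $A=U_j/U_{j+1}$ the following hold:
\begin{enumerate}[\rm(a)]
\item $H'$ acts trivially, so that $A$ is abelian, and every even element acts as $1$ or as $-1$;
\item either all even elements act trivially, or $a^2$ acts as $-1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Start with the lower central series of $H'$, on whose factors $H$ acts through the finite abelian group $H/H'$. If $A$ is a factor and $z\in H_0/H'$, then $z^2=1$. So $z$ acts as $-1$ on the submodule $(1-z)A$, and as $1$ on the quotient by it. Refining in this way for each $z$ in turn gives (a).

Suppose now that $a^2$ acts trivially on a factor $A$. By \eqref{EqSquares} so does every odd square, and \eqref{EqPoly} becomes $2(1+h)A=0$. Thus every odd element acts as $-1$ on $2A$, and every even element acts trivially there. By (a), even elements also act trivially on $A/2A$. Inserting $2A$ into the series gives (b).
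\end{proof}

\section{Adjoining an involution}

Throughout this section $\Gamma$ is a quartic group, $H$ is a subgroup containing an odd element, and $y$ is an even element of $\Gamma$ with $y^2=1$. We write $H_0$ and $H_1$ for the sets of even and of odd elements of $H$. For $g\in H$ put $y_g=gyg^{-1}$. For $g,h\in H$ of opposite parity put
$$
g*h=gh^{-1}g,
$$
an element of the same parity as $h$.

\begin{lemma}\label{LemCross}
If $g,h\in H$ have opposite parity, then
$$
y_g\,y_h=y_{g*h}\,y_{h*g},\qquad g*(g*h)=h,\qquad (g*h)*g=h*g.
$$
\end{lemma}
\begin{proof}
The element $r=g^{-1}h$ is odd, and $g*h=gr^{-1}$ and $h*g=gr^2$. By \eqref{EqSplit} we have $y_1y_ry_{r^2}y_{r^3}=1$, that is, $y_1y_r=y_{r^{-1}}y_{r^2}$. Conjugating by $g$ gives the first identity. The second is immediate, and the third holds because $(g*h)*g=gr^{-2}=gr^2$.
\end{proof}

For $i\in\{0,1\}$, an \emph{$i$-word} is a finite sequence of elements of $H_i$. Juxtaposition of words denotes concatenation, and $\bar w$ is the word $w$ read backwards. For $w=(h_1,\dots,h_n)$ set $y(w)=y_{h_1}\cdots y_{h_n}$.

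Each $g\in H_i$ defines a length-preserving map $\tau_g$ on the $(1-i)$-words by the recursion
$$
\tau_g(h_1,h_2,\dots,h_n)=\big(g*h_1,\ \tau_{h_1*g}(h_2,\dots,h_n)\big).
$$
The last two identities of Lemma \ref{LemCross} show, by induction on $n$, that $\tau_g^2$ is the identity. For an $i$-word $x=(g_1,\dots,g_m)$ set $\tau_x=\tau_{g_1}\circ\dots\circ\tau_{g_m}$.

Let $W_i$ be the free product of groups of order two indexed by $H_i$, so that $i$-words represent the elements of $W_i$. Then $x\mapsto y(x)$ is a homomorphism from $W_i$ to $\Gamma$, and $x\mapsto\tau_x$ is an action of $W_i$ on the set of $(1-i)$-words.

\begin{lemma}\label{LemRect}
Let $x$ be an $i$-word and $w$ a $(1-i)$-word, and put $w'=\tau_x(w)$. Then there is an $i$-word $x'$, of the same length as $x$, such that:
\begin{enumerate}[\rm(a)]
\item $y(x)\,y(w)=y(w')\,y(x')$;
\item $\tau_x(wv)=w'\,\tau_{x'}(v)$ for every $(1-i)$-word $v$;
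\item $\overline{x'}=\tau_w^{-1}(\bar x)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Call a \emph{crossing} the replacement of two adjacent letters $(g,h)$, with $g\in H_i$ and $h\in H_{1-i}$, by $(g*h,h*g)$. Starting from $xw$, perform crossings until all letters from $H_{1-i}$ stand on the left. The $k$th letter from $H_i$ crosses the $l$th letter from $H_{1-i}$ exactly once. The two letters entering this crossing are original letters or come out of the crossings numbered $(k,l-1)$ and $(k+1,l)$. Hence the final word does not depend on the order in which the crossings are performed.

Moving the letters of $x$ to the right one at a time, beginning with the last, shows that the final word is $w'x'$ for some $i$-word $x'$. Part (a) follows from Lemma \ref{LemCross}. For (b), start from $xwv$ and perform first the crossings which involve $w$. Finally, let $w=(h_1,\dots,h_n)$ and move the letters of $w$ to the left one at a time, beginning with the first. This gives $\overline{x'}=\tau_{h_n}\circ\dots\circ\tau_{h_1}(\bar x)$, which is (c).
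\end{proof}

Two words of equal length are \emph{congruent} modulo a normal subgroup of $H$ if they are congruent letter by letter. Crossings are given by group words, so all the constructions above respect such congruences.

The last ingredient is It\^o's theorem \cite{Ito}.

\begin{fact}\label{FactIto}
A group which is the product of two abelian subgroups is metabelian.
\end{fact}

\begin{prop}\label{PropAdjoin}
If $H$ is basic and $H'$ is nilpotent, then $\langle H,y\rangle$ is solvable.
\end{prop}
\begin{proof}
Let $B$ be the subgroup generated by $y(W_0)$ and $y(W_1)$. It is normalized by $H$ and $\langle H,y\rangle=BH$, so it suffices to prove that $B$ is solvable. Let $a$ be the odd generator of $H$, put $t=a^2$, and fix a series $(U_j)_{0\le j\le c}$ as in Lemma \ref{LemSeries}.

By \eqref{EqSquares}, we have $g*h\equiv th$ modulo $H'$ whenever $g$ and $h$ have opposite parity. Thus, in the notation of Lemma \ref{LemRect}, if $x$ has length $m$ and $w$ has length $n$, then letter by letter
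\begin{equation}\label{EqTop}
w'\equiv t^mw\quad\text{and}\quad x'\equiv t^nx\pmod{H'}.
\end{equation}

Say that a word is \emph{balanced} if it has even length and each coset of $H'$ occurs in it equally often in even and in odd positions. Let the letter $g$ act on the additive group $\mathbb Z[H/H']$ by the reflection $v\mapsto gH'-v$. The balanced $i$-words represent exactly the kernel of the resulting action of $W_i$, and words of even length act by translations. Now define normal subgroups
$$
M_i^{-1}\ge M_i^0\ge\dots\ge M_i^c
$$
of $W_i$ as follows. The subgroup $M_i^{-1}$ consists of the elements of even length. For $j\ge0$, the subgroup $M_i^j$ consists of the balanced $x$ such that $\tau_x(w)\equiv w$ modulo $U_j$ for every $(1-i)$-word $w$. By \eqref{EqTop}, every balanced element lies in $M_i^0$. Hence $M_i^{-1}/M_i^0$ is abelian.

Note that $(ag)*(ah)=a(g*h)$ and $y_{ag}={}^ay_g$. So multiplying all letters on the left by $a$ gives an isomorphism from $W_i$ to $W_{1-i}$ which carries $M_i^j$ onto $M_{1-i}^j$, and conjugation by $a$ interchanges $y(M_0^j)$ and $y(M_1^j)$.

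\begin{claim}\label{ClNormal}
For $-1\le j\le c$, the set $P_j=y(M_0^j)\,y(M_1^j)$ is a normal subgroup of $B$.
\end{claim}
\begin{proof}[Proof of Claim \ref{ClNormal}]
Let $x$ be a word representing an element of $M_i^j$, let $w$ be any $(1-i)$-word, and take $w'$ and $x'$ from Lemma \ref{LemRect}. We check that
$$
x'\in M_i^j\qquad\text{and}\qquad w^{-1}w'\in M_{1-i}^j.
$$
For $j=-1$ this is a matter of lengths. Let $j\ge0$. The word $x'$ is balanced by \eqref{EqTop}, and it acts trivially modulo $U_j$ by Lemma \ref{LemRect}(b). The words $w$ and $w'$ are congruent modulo $U_j$. So they act in the same way on $\mathbb Z[H/H']$, and also on $i$-words modulo $U_j$, as required.

Lemma \ref{LemRect}(a) now gives
$$
y(w)^{-1}y(x)\,y(w)\in y(M_{1-i}^j)\,y(M_i^j).
$$
Taking $w$ in $M_{1-i}^j$, and using both values of $i$, we see that $y(M_0^j)$ and $y(M_1^j)$ permute. Thus $P_j$ is a subgroup. For arbitrary $w$, the element $y(w)$ normalizes $y(M_{1-i}^j)$ and conjugates $y(M_i^j)$ into $P_j$. Hence both $y(W_0)$ and $y(W_1)$ normalize $P_j$.
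\end{proof}

\begin{claim}\label{ClAbelian}
For $0\le j<c$, the group $M_i^j/M_i^{j+1}$ is abelian.
\end{claim}
\begin{proof}[Proof of Claim \ref{ClAbelian}]
By symmetry we may take $i=0$. We compute modulo $U_{j+1}$ and write $A=U_j/U_{j+1}$ additively. For $g$ even, $h$ odd, $r=gh^{-1}$ and $u,v\in A$, we have
\begin{equation}\label{EqLinear}
\begin{aligned}
(vg)*(uh)&=\big(v+r(v-u)\big)\,(g*h),\\
(uh)*(vg)&=\big(u+r^{-1}(u-v)\big)\,(h*g).
\end{aligned}
\end{equation}
Fix a $1$-word $w=(h_1,\dots,h_n)$. For $\mathbf u=(u_1,\dots,u_n)\in A^n$ write $\mathbf u\cdot w=(u_1h_1,\dots,u_nh_n)$. It follows from \eqref{EqLinear}, by induction on $n$, that
$$
\tau_{vg}(\mathbf u\cdot w)=\mathbf u'\cdot\tau_g(w),
$$
where $\mathbf u'$ is an additive function of $(v,\mathbf u)$. Moreover, this function depends only on the automorphisms of $A$ induced by $g,h_1,\dots,h_n$.

Take $v=0$ and iterate. For each $x\in M_0^{-1}$ we obtain an automorphism $L_x$ of $A^n$ such that
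$$
\tau_x(\mathbf u\cdot w)=L_x(\mathbf u)\cdot\tau_x(w).
$$
Since $H'$ centralizes $A$, the map $L_x$ is unchanged if $w$ is replaced by a word congruent to it modulo $H'$. By \eqref{EqTop}, the word $\tau_x(w)$ is one of these. Therefore $x\mapsto L_x$ is a homomorphism.

For even $g$, put $e(g)=0$ if $g$ acts trivially on $A$, and $e(g)=1$ otherwise. In the second case $g$ acts as $-1$, by Lemma \ref{LemSeries}(a). So for a word $(g,g')$ of length two, $L_{(g,g')}$ depends only on $e(g)$ and $e(g')$. As $L_{(g,g)}=1$ and $L_{(g',g)}=L_{(g,g')}^{-1}$, there is an automorphism $\lambda$ of $A^n$ such that
$$
L_{(g,g')}=\lambda^{e(g)-e(g')}\qquad\text{for all } g,g'\in H_0.
$$
Thus for $x=(g_1,\dots,g_{2m})$ the map $L_x$ is the power of $\lambda$ with exponent
$$
e(g_1)-e(g_2)+\dots+e(g_{2m-1})-e(g_{2m}).
$$
The function $e$ is constant on cosets of $H'$, so $L_x=1$ whenever $x$ is balanced.

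Now let $x\in M_0^j$. Then $\tau_x(w)=\mathbf v\cdot w$ for some $\mathbf v\in A^n$, and so $\tau_x(\mathbf u\cdot w)=(\mathbf u+\mathbf v)\cdot w$ for all $\mathbf u$. Hence $M_0^j$ acts on the set $A^n\cdot w$ by translations, and its derived subgroup fixes $w$ modulo $U_{j+1}$. As $w$ was arbitrary, this derived subgroup lies in $M_0^{j+1}$.
\end{proof}

\begin{claim}\label{ClKernel}
The group $P_c$ is nilpotent of class at most two.
\end{claim}
\begin{proof}[Proof of Claim \ref{ClKernel}]
Put $K_i=y(M_i^c)$. If $x$ and $w$ represent elements of $M_0^c$ and $M_1^c$, then $\tau_x$ and $\tau_w$ are identity maps. So $w'=w$, and $x'=x$ by Lemma \ref{LemRect}(c). Part (a) of that lemma then shows that $K_0$ and $K_1$ commute.

Let $k\in K_0$. Since $a$ interchanges $K_0$ and $K_1$, equation \eqref{EqSplit} can be rearranged as
$$
(k\cdot{}^tk)\,({}^ak\cdot{}^{a^3}k)=1,
$$
with the first factor in $K_0$ and the second in $K_1$. Hence $k\cdot{}^tk$ lies in $K_0\cap K_1$, which is central in $K_0$. So the automorphism induced by $t$ on $K_0/Z(K_0)$ is inversion, and this group is abelian. Thus $P_c$ is the product of two commuting subgroups of class at most two.
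\end{proof}

The group $B/P_{-1}$ is generated by the images of $y_1$ and $y_a$, which have order at most two, so it is metabelian. For $-1\le j<c$, the group $P_j/P_{j+1}$ is the product of the images of $y(M_0^j)$ and $y(M_1^j)$. These images are abelian, by Claim \ref{ClAbelian} for $j\ge0$ and as observed earlier for $j=-1$. So $P_j/P_{j+1}$ is metabelian by Fact \ref{FactIto}. Together with Claim \ref{ClKernel}, this shows that $B$ is solvable.
\end{proof}

\begin{cor}\label{CorBasic}
Every basic quartic group has a nilpotent derived subgroup.
\end{cor}
\begin{proof}
Use induction on the number of even generators. If there are none, the group is cyclic. If $H$ is basic with $H'$ nilpotent and $y$ is one more even generator, then $\langle H,y\rangle$ is solvable by Proposition \ref{PropAdjoin}. Its derived subgroup is then nilpotent by Proposition \ref{PropSolv}.
\end{proof}

\section{Splitting automorphisms}

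We now pass from basic groups to arbitrary quartic groups.

\begin{prop}\label{PropSquares}
In a quartic group, the elements $h^2k^2$ with $h$ and $k$ odd generate a locally nilpotent normal subgroup.
\end{prop}
\begin{proof}
Normality is clear. Let $h_1,\dots,h_m$ be odd, and put $s_i=h_i^2$ and $S=\langle s_1,\dots,s_m\rangle$. It is enough to show that the subgroup $T$ generated by the products $s_is_j$ is nilpotent.

For each $i$, the group $J_i=\langle h_i,S\rangle$ is basic with odd generator $h_i$. By Corollary \ref{CorBasic} we may apply Lemma \ref{LemSeries} to it. Add the central factor $J_i/J_i'$ at the top of the resulting series and intersect all terms with $S$. We obtain a finite series from $S$ to $1$, consisting of normal subgroups of $S$, whose factors are abelian and satisfy
\begin{center}
$(*_i)$\quad either $S$ acts trivially, or $s_i$ acts as $-1$.
\end{center}
This property is inherited by $S$-invariant sections. Applying the Schreier refinement theorem for groups with operators $m-1$ times, we get a single series whose factors satisfy $(*_i)$ for all $i$. On each factor, either $S$ acts trivially or every $s_i$ acts as $-1$. In both cases $T$ acts trivially. Hence $T$ is nilpotent.
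\end{proof}

\begin{theorem}\label{ThmSplit}
Let $G$ be any group admitting a splitting automorphism $\varphi$ of order four, and let $N$ be the subgroup generated by the elements $g\,\varphi(g)$ with $g\in G$. Then $N$ is locally nilpotent and contains $G'$. If $G$ has no involutions, then $N$ is nilpotent of class at most three.
\end{theorem}
\begin{proof}
Form $\Gamma=G\rtimes\langle a\rangle$, where $a$ has order four and ${}^ag=\varphi(g)$, and put $t=a^2$. The splitting condition says that $(ga)^4=1$ for all $g\in G$. The coset $Ga^{-1}$ consists of the inverses of these elements, so $\Gamma$ is quartic with $\Gamma_0=G\langle t\rangle$. The squares of odd elements are the involutions $(ga)^2=g\,\varphi(g)\,t$. Hence $N$ is exactly the subgroup of Proposition \ref{PropSquares}, and so it is normal and locally nilpotent. As $\varphi$ inverts $G/N$, this quotient is abelian.

Suppose that $G$ has no involutions. Each generator $g\,\varphi(g)=(ga)^2t$ is inverted by $t$, and $\varphi$ permutes these generators. So it suffices to bound the class of a $\varphi$-invariant subgroup $P$ generated by finitely many of them. Such a $P$ is a finitely generated nilpotent group without involutions, so it is residually a finite group of odd order \cite[5.2.21 and 5.4.17]{Rob}. The subgroups $P^n$ with $n$ odd therefore intersect trivially, and passing to $P/P^n$ we may assume that $P$ is finite of odd order.

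The rest is the usual Lie ring calculation. Let $L$ be the Lie ring of the lower central series of $P$, tensored with $\mathbb Z[\omega]$, where $\omega^2=-1$. As $|P|$ is odd, $L$ is the direct sum of the eigenspaces $L_k$ on which $\varphi$ acts as $\omega^k$, for $k\in\mathbb Z/4\mathbb Z$. By \eqref{EqPoly} we have $L_0=0$. Since $t$ inverts $P/P'$, the ring $L$ is generated by $L_1$ and $L_3$. These commute, because $[L_1,L_3]\subseteq L_0$. Each of them generates a subring of class at most three, because a commutator of length four in $L_1$, or in $L_3$, lies in $L_0$. Hence $L$ and $P$ have class at most three.
\end{proof}

\begin{cor}\label{CorLocFin}
A periodic group admitting a splitting automorphism of order four is locally finite.
\end{cor}
\begin{proof}
Periodic locally nilpotent groups are locally finite. So $G'$ and $G/G'$ are locally finite, and hence so is $G$ \cite[14.3.1]{Rob}.
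\end{proof}

In particular, it is enough for the Burnside law $x^4=1$ to hold on one coset.

\begin{cor}\label{CorCoset}
There is a natural number $c$ with the following property. Suppose that a group $\Gamma$ has a subgroup of finite index with a coset on which $x^4=1$ holds. Then $\Gamma$ has a normal subgroup $G$ of finite index such that $G'$ is locally nilpotent and any two commutators in $G$ generate a subgroup of class at most $c$. Thus $\Gamma$ satisfies a non-trivial law, and it is locally finite if it is periodic.
\end{cor}
\begin{proof}
Let $G$ be the normal core of the subgroup and let $x$ lie in the given coset. Then $(gx)^4=1$ for all $g\in G$, so conjugation by $x$ is a splitting automorphism of order four of $G$. Theorem \ref{ThmSplit} and Corollary \ref{CorLocFin} apply to $G$.

Groups with a splitting automorphism of order four form a variety of groups with one operator. In its free object on $x_1,\dots,x_4$, the subgroup generated by $[x_1,x_2]$ and $[x_3,x_4]$ is nilpotent by Theorem \ref{ThmSplit}. Let $c$ be its class. This gives a non-trivial law in $G$, and substituting suitable powers for its variables gives one in $\Gamma$.
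\end{proof}

\begin{remark}
In Theorem \ref{ThmSplit} the derived subgroup need not be nilpotent, or even solvable, when involutions are present. Indeed, one may take $\varphi=1$ in Razmyslov's non-solvable group of exponent four \cite{Raz}.
\end{remark}

\section{Regular automorphisms}

In a periodic group, a regular automorphism of order four is splitting. This is a standard consequence of the properties of dihedral groups, and we give the argument for completeness.

\begin{lemma}\label{LemRegular}
Let $G$ be a periodic group and $\varphi$ a regular automorphism with $\varphi^4=1$. Then $G$ has no involutions and $\varphi$ is splitting of order four.
\end{lemma}
\begin{proof}
Form the periodic group $\Gamma=G\rtimes\langle a\rangle$ as before, and put $t=a^2$ and $A=C_G(t)$.

Let $x\in A$. The element $z=x^{-1}\cdot{}^ax$ is inverted by $a$. It has odd order, since an involution in $\langle z\rangle$ would be fixed by $a$. Write $z=u^2$ with $u\in\langle z\rangle$. Then ${}^a(xu)=xzu^{-1}=xu$, so $x=u^{-1}$. Thus every element of $A$ has odd order and is inverted by $a$. It follows that every element of $Aa$ has square $t$, and that $t$ is the only involution of $C_\Gamma(t)=A\langle a\rangle$.

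Suppose that $v\in G$ is an involution. The element $vt$ has even order, so $\langle vt\rangle$ contains an involution, which commutes with both $v$ and $t$. This involution must be $t$. Then $v\in A$, a contradiction. So all elements of $G$ have odd order.

Finally, let $h\in Ga$. Its order is $4m$ with $m$ odd, and $s=h^{2m}$ is an involution in $Gt$. The product $st$ lies in $G$ and so has odd order, whence $s$ is conjugate to $t$. After replacing $h$ by a conjugate we may assume that $s=t$. Then $h\in C_\Gamma(t)\cap Ga=Aa$, and so $h^4=1$.
\end{proof}

For finite groups we have the theorem of Kov\'acs \cite{Kov}, which builds on \cite{GorHer}.

\begin{fact}\label{FactKov}
If a finite group $G$ admits a regular automorphism of order dividing four, then $G''\le Z(G)$.
\end{fact}

\begin{theorem}\label{ThmRegular}
Every periodic group $G$ admitting a regular automorphism of order dividing four is locally finite. Moreover, $G'$ is nilpotent of class at most three and $G''\le Z(G)$.
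\end{theorem}
\begin{proof}
Local finiteness and the bound on the class follow from Lemma \ref{LemRegular}, Corollary \ref{CorLocFin} and Theorem \ref{ThmSplit}. Any five elements of $G$ then lie in a finite subgroup invariant under the automorphism. So the law $[[[x_1,x_2],[x_3,x_4]],x_5]=1$ holds in $G$ by Fact \ref{FactKov}.
\end{proof}

Following \cite{HemPal}, an infinite group is \emph{pseudo-periodic} if it has the same first-order theory as an ultraproduct of periodic groups.

\begin{cor}
A pseudo-periodic group admitting a definable regular automorphism of order four is center-by-metabelian.
\end{cor}
\begin{proof}
Let $\theta(x,y,\bar z)$ be a formula defining the automorphism for some value of $\bar z$. Consider the sentence stating that the center-by-metabelian law holds if, for some $\bar z$, the formula $\theta$ defines a regular automorphism whose fourth power is trivial. By Theorem \ref{ThmRegular} this sentence is true in every periodic group. By \L o\'s's theorem it is true in every pseudo-periodic group.
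\end{proof}

We also obtain a version of Shunkov's theorem for elements of order four. Its hypothesis holds in every residually finite periodic group in which the centralizer is finite, a case where local finiteness is due to Shalev \cite{Shalev}.

\begin{cor}\label{CorShunkov}
Let $G$ be a periodic group and $a\in G$ an element of order four. If some subgroup of finite index meets $C_G(a)$ trivially, then $G$ is locally finite and has a center-by-metabelian subgroup of finite index.
\end{cor}
\begin{proof}
Apply Theorem \ref{ThmRegular} to the normal core of that subgroup, on which $a$ acts regularly.
\end{proof}

\begin{remark}
Two questions are left open. We do not know whether the hypothesis of Corollary \ref{CorShunkov} can be weakened to the finiteness of $C_G(a)$, since we then have no substitute for Lemma \ref{LemRegular}. Nor do we know whether a periodic group with a regular automorphism of order $2^k$, for $k\ge3$, must be locally finite, since Lemma \ref{LemCross} depends on the relation having length four. By Theorem \ref{ThmRegular} and the examples in \cite{Soz}, these are the only orders of regular automorphisms that remain undecided.
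\end{remark}

\begin{thebibliography}{99}

\bibitem{BurMoz} M. Burger and S. Mozes, \emph{Lattices in product of trees}, Publ. Math. IH\'ES 92 (2000), 151--194.

\bibitem{DerOls} G. S. Deryabina and A. Yu. Ol'shanskii, \emph{Subgroups of quasifinite groups}, Russian Math. Surveys 41 (1986), no. 6, 203--204.

\bibitem{DEF} A. Di Bartolo, K. Ersoy and G. Falcone, \emph{A residually finite analogue of Kegel's theorem on splitting automorphisms}, arXiv:2604.01011.

\bibitem{GlaMoz} Y. Glasner and S. Mozes, \emph{Automata and square complexes}, Geom. Dedicata 111 (2005), 43--64.

\bibitem{GorHer} D. Gorenstein and I. N. Herstein, \emph{Finite groups admitting a fixed-point-free automorphism of order 4}, Amer. J. Math. 83 (1961), 71--78.

\bibitem{GriZuk} R. I. Grigorchuk and A. \.Zuk, \emph{The lamplighter group as a group generated by a 2-state automaton, and its spectrum}, Geom. Dedicata 87 (2001), 209--244.

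\bibitem{HarMei} B. Hartley and T. Meixner, \emph{Periodic groups in which the centralizer of an involution has bounded order}, J. Algebra 64 (1980), 285--291.

\bibitem{HemPal} N. Hempel and D. Palac\'in, \emph{Centralizers in pseudo-finite groups}, arXiv preprint, February 2017.

\bibitem{Ito} N. It\^o, \emph{\"Uber das Produkt von zwei abelschen Gruppen}, Math. Z. 62 (1955), 400--401.

\bibitem{Jab} E. Jabara, \emph{Solvability of finite groups admitting a 4-splitting automorphism}, Boll. Un. Mat. Ital. B (7) 8 (1994), 915--928.

\bibitem{Khu} E. I. Khukhro, \emph{On a problem of B. Hartley about a small centralizer in finite and locally finite groups}, arXiv:2505.20999.

\bibitem{Kou} E. I. Khukhro and V. D. Mazurov (eds.), \emph{Unsolved problems in group theory. The Kourovka Notebook}, arXiv:1401.0300.

\bibitem{Kov} L. G. Kov\'acs, \emph{Groups with regular automorphisms of order four}, Math. Z. 75 (1961), 277--294.

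\bibitem{Nav} G. Navarro, \emph{Characters and blocks of finite groups}, London Math. Soc. Lecture Note Ser. 250, Cambridge University Press, 1998.

\bibitem{Raz} Yu. P. Razmyslov, \emph{On a problem of Hall and Higman}, Izv. Akad. Nauk SSSR Ser. Mat. 42 (1978), 833--847.

\bibitem{Rob} D. J. S. Robinson, \emph{A course in the theory of groups}, second edition, Graduate Texts in Mathematics 80, Springer, 1996.

\bibitem{Sanov} I. N. Sanov, \emph{Solution of Burnside's problem for exponent 4}, Leningrad State Univ. Annals, Math. Ser. 10 (1940), 166--170.

\bibitem{Shalev} A. Shalev, \emph{Centralizers in residually finite torsion groups}, Proc. Amer. Math. Soc. 126 (1998), 3495--3499.

\bibitem{Shum} P. Shumyatsky, \emph{Centralizers in locally finite groups}, Turkish J. Math. 31 (2007), Suppl., 149--170.

\bibitem{Shunkov} V. P. Shunkov, \emph{On periodic groups with an almost regular involution}, Algebra i Logika 11 (1972), 470--493.

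\bibitem{Soz} A. I. Sozutov, \emph{On periodic groups with a regular automorphism of order 4}, Trudy Inst. Mat. Mekh. UrO RAN 25 (2019), no. 4, 201--209.

\bibitem{Yang} J. Yang, \emph{Unbounded derived length for finite $p$-groups with a splitting automorphism}, arXiv:2611.38799.

\end{thebibliography}

\end{document}
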